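\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{\perp}}
\newcommand{\Hc}{\mathcal{H}_{(c)}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\begin{center}
{\large\bf Derivatives of the Gravitational Constraints\\
Generate No New Lie Algebra.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all scalar densities, formed from the spatial metric, the gravitational constraints and any finite number of their derivatives, which depend on the hamiltonian constraint and generate a true Lie algebra with the momentum constraints. Each of them has Abelian Poisson brackets with itself. It is an ultralocal function of the metric, the momentum constraints and $\Hp+c\,g^{1/2}R$ for a constant $c$, and it obeys Markopoulou's differential equation with one coefficient multiplied by $1-c$. No such scalar that is smooth and vanishes on the constraint surface generates time evolution there. The only analytic ones that can replace the hamiltonian constraint are the powers of the Brown--Kucha\v{r} combination.
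\end{abstract}

{\small PACS numbers: 0420, 0460.}

\section{Introduction}

Canonical general relativity describes the gravitational field by a metric $g_{ij}$ on a three--manifold $\Sigma$ and its conjugate momentum $p^{ij}$.\footnote{Indices are moved with $g_{ij}$, whose determinant, covariant derivative and scalar curvature are $g$, $D_i$ and $R$. Square brackets denote smearing, as in $\Hp[n]=\int n\Hp$ and $\Hh[v]=\int v^i\Hh_i$, and all smearing functions have compact support. The \emph{jet} of a field at a point is the list of values there of the field and its partial derivatives. If $L$ is a linear differential operator of order at most $q$, its symbol $\sigma_q(L)$ is the polynomial obtained from the terms of order $q$ by replacing $\partial_i$ with $k_i$. Symbols multiply under composition, and the formal adjoint has $\sigma_q(L^*)=(-1)^q\sigma_q(L)$.} These data are subject to the vanishing of the hamiltonian and momentum constraints \cite{ADM,Dirac},
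\begin{equation}
\Hp=G_{ijkl}\,p^{ij}p^{kl}-g^{1/2}R,\qquad \Hh_i=-2D_jp^j_i,
\end{equation}
where $G_{ijkl}=\frac12g^{-1/2}(g_{ik}g_{jl}+g_{il}g_{jk}-g_{ij}g_{kl})$. Their Poisson brackets form the Dirac algebra
\begin{align}
\{\Hp[n],\Hp[n']\}&=\int \Hh^i\,(n\,\partial_in'-n'\partial_in),\label{D1}\\
\{\Hp[n],\Hh[v]\}&=-\Hp[\Lie_vn],\\
\{\Hh[v],\Hh[v']\}&=\Hh[\Lie_vv'].\label{D3}
\end{align}
The inverse metric hidden in $\Hh^i$ makes the structure coefficients of (\ref{D1}) depend on the data. This prevents the constraints from forming a Lie algebra, and it is a standing obstacle to their quantisation.

Brown and Kuchař \cite{BK} discovered, through a coupling to dust, that the weight two density
\begin{equation}
G=\Hp^2-g^{ij}\Hh_i\Hh_j
\end{equation}
commutes strongly with itself. With $\K=G$ in place of $\Hp$ one has the true Lie algebra formed by (\ref{D3}) and
\begin{equation}
\{\K[N],\K[N']\}=0,\qquad \{\K[N],\Hh[v]\}=-\K[\Lie_vN].\label{KA}
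\end{equation}
They also observed that $G$ generates no motion on the vacuum constraint surface. Kuchař and Romano \cite{KR} obtained a second example, $g^{1/2}(-\Hp\pm\sqrt G)$, from a massless scalar field.

Markopoulou \cite{M} then found all the ultralocal examples. In terms of
\begin{equation}
h=g^{-1/2}\Hp,\qquad f=g^{-1}g^{ij}\Hh_i\Hh_j,
\end{equation}
she showed that a density $\K=g^{\omega/2}K(h,f)$ obeys (\ref{KA}) exactly when
\begin{equation}
\frac\omega2\,KK_f=fK_f^2-\frac14K_h^2,\label{MPDE}
\end{equation}
and she gave the general solution. She left open which solutions are well defined and equivalent to the usual constraint. Kouletsis \cite{Kou} derived the solutions from scalar field actions and discussed their local equivalence to $\Hp$. Their geometry was studied in \cite{AM}, and they have since become the physical hamiltonian densities of deparametrised gravity \cite{T,GT}.

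The classification on which this work rests assumes that $\K$ contains no derivatives of the constraints and no curvature. That is a strong assumption, since the constraints already contain derivatives of the canonical data, and dropping it admits scalars with arbitrarily many arguments. One might hope that some of them behave better on the constraint surface than $G$ does. Higher derivatives have been studied in the related question of the uniqueness of Einstein's theory \cite{HKT,FM,GS}. There, however, the scalar constraint is required either to obey the Dirac algebra or to be quadratic in the momenta, and neither holds for $G$.

In this paper we remove the assumption of ultralocality. We allow any smooth dependence on finitely many derivatives of $g_{ij}$, $\Hp$ and $\Hh_i$, and we ask only that the result generate some Lie algebra with $\Hh_i$. We find that the algebra must be (\ref{KA}), and that the only freedom gained over \cite{M} is to add a constant multiple of $g^{1/2}R$ to $\Hp$. We then settle the behaviour of the whole class on the constraint surface. None of its smooth members generates time evolution there, and the powers of $G$ are its only analytic members that can replace $\Hp$.

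\section{Local constraint combinations and their brackets}

By a \emph{local combination} we mean a smooth function $\K$ of finitely many components of the jets of $g_{ij}$, $\Hp$ and $\Hh_i$, which transforms as a density of weight $\omega$ under orientation--preserving changes of coordinates. It may contain the curvature, covariant derivatives and $\epsilon^{ijk}$, and it need only be defined on an invariant open set $V$ of jets. Bracket relations are required to hold for all canonical data, with smearing functions supported where the jets lie in $V$.

We write $V_1\subset V$ for the open set on which $\K$ \emph{depends on} $\Hp$. This means that its partial derivative with respect to $\Hp$, or with respect to some derivative of $\Hp$, is not zero. A combination that nowhere depends on $\Hp$ cannot replace it, and we shall not consider such combinations.

Suppose that $\K$ and $\Hh_i$ generate a true Lie algebra. By this we mean that
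\begin{equation}
\{\K[N],\K[N']\}=\K[b(N,N')]+\Hh[w(N,N')],\label{closure}
\end{equation}
where $b$ and $w$ are bidifferential operators, independent of the data, which together with the Lie derivatives in (\ref{D3}) and (\ref{KA}) define a Lie bracket on the smearing functions. The Jacobi identity makes $b$ and $w$ invariant under infinitesimal diffeomorphisms. Such operators were classified by Grozman \cite{Gr}, but our case is quickly done by hand.

Translations force the coefficients to be constant. The only polynomial $SL(3)$ invariants of two covectors are the constants, and the only vector covariants are the multiples of their cross product. By antisymmetry, then, $b=0$ and $w^i=C\epsilon^{ijk}\partial_jN\partial_kN'$. As $N$ has weight $\nu=1-\omega$, invariance under a vector field $\xi$ requires
\[
(1+2\nu)(\partial_l\xi^l)\,w^i+C\nu\,\epsilon^{ijk}\partial_j(\partial_l\xi^l)\,(N\partial_kN'-N'\partial_kN)=0 .
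\]
The two terms are independent, and $\nu$ and $1+2\nu$ cannot both vanish, so $C=0$. The only possible algebra is therefore (\ref{KA}), and from now on we assume that $\K$ is Abelian.

To evaluate its bracket, we integrate by parts and write
\begin{equation}
\delta\K[N]=\int\bigl(n\,\delta\Hp+s^{ij}\delta g_{ij}+v^i\delta\Hh_i\bigr),\qquad n=AN,\quad s=SN,\quad v=BN .\label{var}
\end{equation}
Here $A$, $S$ and $B$ are linear differential operators whose coefficients depend on the jets of $g_{ij}$, $\Hp$ and $\Hh_i$. A prime will indicate that $N$ has been replaced by $N'$. We define three covector densities,
\begin{equation}
\gamma_i=-\Hp\partial_in-2D_js^j_i,\qquad
\kappa_i=N\partial_i\K-\omega\,\partial_i(N\K),\qquad
\beta_i=\Lie_v\Hh_i .\label{gkb}
\end{equation}
Under the diffeomorphism generated by $\xi$, the left side of (\ref{var}) is $\int\xi\cdot\kappa$. The first two terms on the right give $\int\xi\cdot\gamma$, and the last gives $-\int\xi\cdot\beta$. The covariance of $\K$ thus reads
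\begin{equation}
\beta=\gamma-\kappa .\label{cov}
\end{equation}

A Poisson bracket involves only first variations, so it may be computed from (\ref{var}) with $n$, $s$ and $v$ held fixed. The terms containing $v$ or $v'$ add up to $\int(v'\cdot\gamma-v\cdot\gamma'+v\cdot\beta')$. Using (\ref{cov}), and putting $(TN)_{ij}=G_{ijkl}s^{kl}$, we obtain
\begin{align}
\{\K[N],\K[N']\}={}&\int\Hh^i(n\,\partial_in'-n'\partial_in)
+2\int p^{ij}\bigl(n'(TN)_{ij}-n\,(TN')_{ij}\bigr)\nonumber\\
&+\int\bigl(v'\cdot\gamma-v\cdot\kappa'\bigr).\label{br}
\end{align}

In the next two sections we work on the open dense subset of $V_1$ where the order $r$ of $A$ is locally constant. There $\sigma(A)=\sigma_r(A)$ is a non--zero polynomial at every jet. The rest of $V_1$ will be recovered by continuity.

\section{The dependence on the metric is fixed by the momenta}

Only the second integral in (\ref{br}) contains $p^{ij}$ otherwise than through the constraints. To use this fact, we need to know what freedom is left in $p^{ij}$ once the jets of $g_{ij}$, $\Hp$ and $\Hh_i$ have been chosen at a point $x_0$.

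Write $\langle p,w\rangle=G_{ijkl}p^{ij}w^{kl}$, a metric of signature $(-,+,+,+,+,+)$. The value $p_0=p(x_0)$ lies on the quadric $\langle p_0,p_0\rangle=\Hp+g^{1/2}R$. This quadric is never empty and is not contained in a hyperplane, and we take $p_0\ne0$. For $\ell\geq1$, the $\ell$th derivatives of $p$ first occur in the $\ell$th derivatives of $\Hp$ and the $(\ell-1)$th derivatives of $\Hh_i$. They enter linearly, through the map
\[
\pi\longmapsto\bigl(\langle p_0,\pi\rangle,\ \partial_j\pi^{ij}\bigr)
\]
on homogeneous polynomials $\pi^{ij}$ of degree $\ell$.

This map is onto. Its transpose sends polynomials $\mu(\zeta)$, $W_i(\zeta)$ to $\mu\,G_{ijkl}p_0^{kl}+\zeta_{(i}W_{j)}$. If the result vanishes, its restriction to the plane annihilated by a generic covector $\zeta$ shows that $\mu=0$, and then $W=0$. Hence the equations for the jet of $p$, once solved up to some order, can be solved at all higher orders. In particular, the jets of $g_{ij}$, $\Hp$ and $\Hh_i$ can be prescribed freely.

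Now take two momenta $p$ and $p+\pi$ that give the same jets of the constraints at $x_0$. Subtracting the two copies of (\ref{br}) gives the operator identity
\begin{equation}
T_{ij}^*\,\pi^{ij}A-A^*\,\pi^{ij}\,T_{ij}=0\qquad\text{at }x_0 .\label{pid}
\end{equation}
Let $T$ have order at most $d$, and write $\sigma(T)=\sigma_d(T)$. The terms of order $d+r$ in (\ref{pid}) give
\[
\bigl((-1)^d-(-1)^r\bigr)\,\pi^{ij}(x_0)\,\sigma(T)_{ij}\,\sigma(A)=0 .
\]
The possible values of $\pi(x_0)$ span all symmetric tensors, so $\sigma(T)=0$ if $d-r$ is odd.

Let $d-r$ be even. Choose $\pi(x_0)=0$ and $\partial_l\pi^{ij}(x_0)=\zeta_lw^{ij}$, which is allowed if $\zeta_jw^{ij}=0$ and $\langle p_0,w\rangle=0$. The terms of order $d+r-1$ in (\ref{pid}) are those in which exactly one derivative falls on $\pi$. After division by $\sigma(A)^2$ they give
\begin{equation}
w^{ij}\,\zeta_l\frac{\partial}{\partial k_l}\left(\frac{\sigma(T)_{ij}}{\sigma(A)}\right)=0 .\label{symb}
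\end{equation}
If $\langle w,w\rangle>0$, the orthogonal complement of $w$ is Lorentzian and contains a non--zero point $p_0$ of the quadric. Such $w$ span the solutions of $\zeta_jw^{ij}=0$, because they form an open set that includes the non--zero traceless solutions. Equation (\ref{symb}) therefore holds for $w^{ij}=e^ie^j$ whenever $\zeta\cdot e=0$.

It follows that $Q(k;e)=\sigma(T)_{ij}e^ie^j/\sigma(A)$ depends on $k$ only through $k\cdot e$. It is homogeneous of degree $d-r$ in $k$, so for any two covectors at which $\sigma(A)\neq0$,
\begin{equation}
Q(k;e)\,(\tilde k\cdot e)^{d-r}=Q(\tilde k;e)\,(k\cdot e)^{d-r}.
\end{equation}
But $Q$ is a quadratic form in $e$, and this leaves few possibilities.
\begin{itemize}
\item If $d-r>2$, then $Q(k;e)$ is divisible by $(k\cdot e)^{d-r}$, so it vanishes.
\item If $d-r<0$, then $Q(k;e)(k\cdot e)^{r-d}$ is a polynomial in $e$ that is independent of $k$. It has infinitely many distinct linear factors, so it vanishes.
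\item If $d-r=2$, then $Q=c\,(k\cdot e)^2$, and if $d=r$, then $Q=\tilde t_{ij}e^ie^j$. The coefficients $c$ and $\tilde t_{ij}$ are independent of $k$ and are smooth functions of the jets.
\end{itemize}

The last two symbols belong to the operators that send $N$ to $D_{(i}(cD_{j)}n)$ and to $\tilde t_{ij}n$. Both of these satisfy (\ref{pid}). Indeed, the second contributes nothing to the second integral in (\ref{br}), and the first contributes
\[
2\int p^{ij}D_i\bigl(c\,n'D_jn-c\,nD_jn'\bigr)=-\int c\,\Hh^i(n\,\partial_in'-n'\partial_in).
\]
In every case, then, we can lower $d$ by subtracting a solution of (\ref{pid}) from $T$. After finitely many steps we arrive at
\begin{equation}
(TN)_{ij}=D_{(i}\bigl(cD_{j)}n\bigr)+\tilde t_{ij}\,n,\qquad
s^{ij}=g^{1/2}\bigl(g^{ik}g^{jl}-g^{ij}g^{kl}\bigr)(TN)_{kl},\label{Tform}
\end{equation}
and the bracket becomes
\begin{equation}
\{\K[N],\K[N']\}=\int(1-c)\,\Hh^i(n\,\partial_in'-n'\partial_in)+\int\bigl(v'\cdot\gamma-v\cdot\kappa'\bigr).\label{br2}
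\end{equation}
The operator in (\ref{Tform}) is the one that singles out the scalar curvature in the uniqueness theorems \cite{HKT,FM}. Here, however, $c$ and $\tilde t_{ij}$ are still unknown functions of the jets, and $A$ has arbitrary order. The momenta have disappeared from (\ref{br2}), so we may now treat $g_{ij}$, $\Hp$ and $\Hh_i$ as independent fields.

\section{The momentum constraint removes the remaining derivatives}

The scalar $\Theta=\epsilon^{ijk}\Hh_i\partial_j\Hh_k$ is a density of weight three, and it is non--zero on an open dense set of jets. A reflection turns an Abelian combination into another one and reverses the sign of $\Theta$, so we may assume $\Theta>0$. Then $\alpha=\Theta^{-1/3}\Hh_idx^i$ is a contact form, with $\alpha\wedge d\alpha=\Theta^{1/3}d^3x$. By Darboux's theorem \cite{Ge}, there are local coordinates in which $\alpha=dz+x\,dy$. In these coordinates $\Theta=1$ and $\Hh_i=\alpha_i$. They depend only on $\Hh_i$, so $g_{ij}$ and $\Hp$ can be varied without changing them.

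We use the divergence--free frame
\[
E_0=\partial_z,\qquad E_1=\partial_x,\qquad E_2=\partial_y-x\partial_z,\qquad [E_1,E_2]=-E_0 .
\]
Subscripts $0,1,2$ will denote components in this frame. For covectors we define
\begin{equation}
\rho\wedge\rho'=\rho_1\rho_2'-\rho_2\rho_1',\qquad P\rho=\rho_0-E_1\rho_2+E_2\rho_1 .
\end{equation}
If $v=\varphi E_0+v^1E_1+v^2E_2$, the components of $\beta=i_vd\alpha+d\varphi+(\partial_iv^i)\,\alpha$ are
\[
\beta_1=E_1\varphi-v^2,\qquad\beta_2=E_2\varphi+v^1,\qquad\beta_0=2E_0\varphi+E_1v^1+E_2v^2 .
\]
These relations can be rewritten as
\begin{equation}
v^1=\beta_2-E_2\varphi,\qquad v^2=E_1\varphi-\beta_1,\qquad 3E_0\varphi=P\beta ,\label{inv}
\end{equation}
and so $\int v\cdot\rho=\int(\rho\wedge\beta+\varphi P\rho)$ for every $\rho$. With (\ref{cov}), the last integral in (\ref{br2}) becomes
\[
\int\bigl(\gamma\wedge\gamma'-\kappa\wedge\kappa'+\varphi'P\gamma-\varphi P\kappa'\bigr).
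\]

By (\ref{Tform}), $\gamma$ is a differential operator acting on $n$. We can therefore define scalar operators by $\Gamma n=P\gamma$, $\Xi N=P\kappa$, $\Phi N=\varphi$ and
\[
\int n\,\Omega n'=\int\bigl[(1-c)\Hh^i(n\,\partial_in'-n'\partial_in)+\gamma\wedge\gamma'\bigr],\qquad
\int N\,\Upsilon N'=\int\kappa\wedge\kappa' .
\]
The vanishing of the bracket and the last equation in (\ref{inv}) then read
\begin{equation}
A^*\Omega A-\Upsilon+(\Gamma A)^*\Phi-\Phi^*\Xi=0,\qquad 3E_0\Phi=\Gamma A-\Xi .\label{ops}
\end{equation}

One computation will be needed repeatedly. Let
\[
\rho=a\,dN+N\,b+(u^i\partial_iN)\,\alpha,\qquad \eta=b-da,
\]
for a function $a$, a covector $b$ and a vector $u$. Because $[E_1,E_2]=-E_0$, the operator $N\mapsto P\rho$ and the operator of the bilinear form $\int\rho\wedge\rho'$ are both of first order. Their symbols are, respectively,
\begin{equation}
2a\,k_0+u\cdot k+\eta\wedge k\qquad\text{and}\qquad a^2k_0+2a\,\eta\wedge k .\label{first}
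\end{equation}
For the second we used $\int F\,dN\wedge dN'=\int N(FE_0N'-dF\wedge dN')$. The covector $\kappa$ has this form, with $a=-\omega\K$, $u=0$ and $\eta=d\K$. Thus $\Xi$ and $\Upsilon$ have order at most one, however many derivatives $\K$ contains. This bound drives the rest of the argument.

Suppose that $\Gamma$ has order at most $q\geq1$, that $\Omega$ has order at most $2q-1$, and that $r+q\geq2$. The second equation in (\ref{ops}) shows that $\Phi$ has order at most $r+q-1$, with symbol $\sigma_q(\Gamma)\sigma(A)/3k_0$. In the first equation, neither $\Upsilon$ nor $\Phi^*\Xi$ reaches the order $2(r+q)-1$. The terms of that order, divided by $\sigma(A)^2$, give
\begin{equation}
\sigma_q(\Gamma)^2=(-1)^{q+1}\,3k_0\,\sigma_{2q-1}(\Omega).\label{key}
\end{equation}
We apply this with $q=3$, $2$ and $1$ in turn.

First, insert (\ref{Tform}) in (\ref{gkb}). The third derivatives of $n$ cancel, leaving
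\[
\gamma_i=g^{1/2}\bigl(D_ic\,D^jD_jn-D^jc\,D_iD_jn\bigr)+\text{terms of lower order in }n .
\]
Hence $\Omega$ has order at most four, and $\sigma_3(\Gamma)=g^{1/2}k^ik_i\;dc\wedge k$. Equation (\ref{key}) with $q=3$ gives $E_1c=E_2c=0$, and commuting these gives $E_0c=0$. All total derivatives of $c$ vanish, so $c$ is locally a constant function of the jets.

The variation of $\int n\,g^{1/2}R$ with respect to $g_{ij}$ is $g^{1/2}(D^iD^j-g^{ij}D^lD_l)n$, plus a term with no derivative of $n$. We may therefore use
\begin{equation}
\Hc=\Hp+c\,g^{1/2}R
\end{equation}
as an independent variable in place of $\Hp$. For a suitable symmetric density $t^{ij}$, equations (\ref{var}) and (\ref{gkb}) then take the form
\begin{equation}
\delta\K=A^*\bigl(\delta\Hc+t^{ij}\delta g_{ij}\bigr)+B^*\delta\Hh,\qquad
\gamma_i=-\Hc\,\partial_in-2D_j(n\,t^j_i).\label{var2}
\end{equation}

The density $t^{ij}$ contains no derivative of $\Hc$. To see this, fix fields $\mu_{ij}$ and $\psi$. Let $Y$ be the variation $\delta g_{ij}=\mu_{ij}$, $\delta\Hc=-t^{ij}\mu_{ij}$, and let $Z$ be the variation $\delta\Hc=\psi$, all other fields being held fixed. Then $Y\K=0$ and $Z\K=A^*\psi$, and applying $[Z,Y]$ to $\K$ gives
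\[
A^*\bigl((Zt^{ij})\mu_{ij}\bigr)=(YA^*)\,\psi .
\]
The right side has order at most $r$ in $\psi$, and $A^*$ has order exactly $r$. So $Zt^{ij}$ has order zero in $\psi$, as claimed.

Second, $\gamma$ is now of first order in $n$, so $\Omega$ has order at most two. Equation (\ref{key}) with $q=2$ gives $\sigma_2(\Gamma)=-2\,(tk)\wedge k=0$, where $(tk)_i=t_i^jk_j$. Comparing the coefficients of this quadratic form in $k_0,k_1,k_2$, we find
\begin{equation}
t^j_i=\lambda\,\delta^j_i+\tau^j\alpha_i
\end{equation}
for some $\lambda$ and $\tau^j$. Like $t^{ij}$, these contain no derivative of $\Hc$. For a symmetric density, $D_jt^j_i=\partial_jt^j_i-\frac12t^{jl}\partial_ig_{jl}$. Thus $\gamma$ is of the form covered by (\ref{first}), with $n$ in place of $N$ and
\begin{equation}
a=-(\Hc+2\lambda),\qquad u=-2\tau,\qquad
\eta_i=\partial_i\Hc+t^{jl}\partial_ig_{jl}-2\tau^j\partial_j\alpha_i-2\alpha_i\partial_j\tau^j .\label{aue}
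\end{equation}
Note that the derivatives of $\lambda$ have cancelled from $\eta$, and that the last term does not contribute to $\eta\wedge k$.

Third, both $\Gamma$ and $\Omega$ now have order at most one. If $r\geq1$, equation (\ref{key}) applies with $q=1$ and gives
\[
u\cdot k+\eta\wedge k=0\qquad\text{whenever }k_0=0 .
\]
By (\ref{aue}), the first derivatives of $\Hc$ enter here only through $d\Hc\wedge k$. They can be varied freely, so the equation cannot hold on an open set of jets. Hence $r=0$, and $A$ is multiplication by $\K_\perp=\partial\K/\partial\Hc\ne0$. By (\ref{var2}), $\K$ contains no derivative of $\Hc$ and, at fixed $\Hc$, no derivative of $g_{ij}$.

It remains to exclude derivatives of $\Hh_i$. As an operator on $N$, $\gamma$ is again of the form covered by (\ref{first}). Its coefficients are $\hat a=\K_\perp a$, $\hat u=\K_\perp u$ and, up to a multiple of $\alpha$, $\hat\eta=\K_\perp\eta$. The second equation in (\ref{ops}) now shows that $\Phi$ is multiplication by a function $\phi$, and that
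\begin{equation}
3\phi=2(\hat a+\omega\K)+\alpha_i\hat u^i,\qquad
\hat u\cdot k+\hat\eta\wedge k=d\K\wedge k\quad\text{for }k_0=0 .\label{phi}
\end{equation}
At $k_0=0$, the first--order symbol of the first equation in (\ref{ops}) is
\[
2(1-c)\K_\perp^2\,\Hh^ik_i+2\hat a\,\hat\eta\wedge k+2\omega\K\,d\K\wedge k-2\phi\,d\K\wedge k=0 .
\]
Eliminating $\hat\eta$ with (\ref{phi}), and putting $\chi=\hat a+\omega\K-\phi$, we get
\begin{equation}
\chi\;d\K\wedge k=\bigl(\hat a\,\hat u^i-(1-c)\K_\perp^2\Hh^i\bigr)k_i\qquad\text{for }k_0=0 .
\end{equation}
Neither $\chi$ nor the right side contains a derivative of $\Hc$. On the other hand, $d\K$ is the sum of $\K_\perp d\Hc$ and terms with no such derivative. Therefore $\chi=0$.

Finally, (\ref{cov}) and (\ref{inv}) show that $v^1=\chi E_2N$ and $v^2=-\chi E_1N$, up to terms with no derivative of $N$, while $\varphi=\phi N$. So $B$ has order zero, and $\K$ contains no derivative of $\Hh_i$.

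\section{All combinations are generated by one differential equation}

We have worked on an open dense subset of $V_1$. The vanishing of the partial derivatives of $\K$ with respect to derivatives of $\Hp$ and $\Hh_i$ extends to all of $V_1$ by continuity. It follows that $\K_\perp\ne0$ throughout $V_1$. The coefficient $c$ is the second--order coefficient of $S$ divided by $\K_\perp$, so it extends smoothly to $V_1$ and remains locally constant. By continuity again, near every jet in $V_1$, $\K$ is a function of the undifferentiated fields $g_{ij}$, $\Hc$ and $\Hh_i$. Covariance then gives
\begin{equation}
\K=g^{\omega/2}K(h+cR,\,f).\label{form}
\end{equation}
The function $K$ is smooth up to $f=0$ when this value is in its domain, since a smooth even function is a smooth function of the square of its argument \cite{W}.

Any density of the form (\ref{form}) satisfies (\ref{Tform}), so its bracket is given by (\ref{br2}). Here $n=\K_\perp N$ and $v^i=NU^i$, with $U^i=\partial\K/\partial\Hh_i$. Using (\ref{cov}) and $\int v'\cdot\beta=-\Hh[\Lie_vv']$, we find
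\[
\{\K[N],\K[N']\}=\int\Bigl[(1-c)\K_\perp^2\Hh^i+(\omega\K-U^j\Hh_j)\,U^i\Bigr](N\partial_iN'-N'\partial_iN).
\]
Let $K_h$ denote the derivative of $K$ with respect to its first argument. The quantity in square brackets is then
\[
g^{\omega-1}\bigl[(1-c)K_h^2-4fK_f^2+2\omega KK_f\bigr]\Hh^i ,
\]
and it vanishes exactly when
\begin{equation}
\frac\omega2\,KK_f=fK_f^2-\frac{1-c}{4}\,K_h^2 .\label{PDE}
\end{equation}
This completes the classification.

\medskip\noindent
\emph{Let a local combination $\K$, of any weight and any derivative order, generate a true Lie algebra with the momentum constraints. Then it is Abelian. Near every jet at which it depends on $\Hp$, it has the form (\ref{form}), with $c$ constant and $K$ a solution of (\ref{PDE}). Conversely, every such density generates the algebra (\ref{KA}).}
\medskip

For $c=0$ we recover Markopoulou's equation (\ref{MPDE}). For any $c<1$, a rescaling of the first argument of $K$ by $\sqrt{1-c}$ reduces (\ref{PDE}) to her equation, so the general solution of \cite{M} applies. For $c>1$, a rescaling gives the same equation with the sign of the last term reversed, as is appropriate to Riemannian signature. For example,
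\begin{equation}
\bigl(\Hp+c\,g^{1/2}R\bigr)^2-(1-c)\,g^{ij}\Hh_i\Hh_j
\end{equation}
is Abelian for every $c$. For $c=1$, the density $\Hc$ is the kinetic term alone, the constraint of strong gravity \cite{I}. Equation (\ref{PDE}) then factorises, and its two branches are $K=F(h+R)$ and $K=f^{\omega/2}F(h+R)$, with $F$ arbitrary. The additional solutions are thus the ultralocal combinations of gravitational theories with a different coefficient in front of the curvature.

Even this freedom disappears in the presence of matter. Let $\Hp$ and $\Hh_i$ be the total constraints of gravity and a minimally coupled scalar field, and let $\K$ be a local combination of these and the metric. At fixed matter fields the argument leading to (\ref{Tform}) is unchanged, but (\ref{br2}) acquires the term
\[
\int c\,\Hh^i_{\rm matter}(n\,\partial_in'-n'\partial_in).
\]
The matter momentum density can be varied freely at fixed jets of the total constraints, the change being compensated by $p^{ij}$. Since $\sigma(A)\neq0$, this forces $c=0$. The rest of the argument goes through as before, and the solutions of (\ref{MPDE}) are then the complete list.

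\section{The solutions on the constraint surface}

We return to pure gravity, and call a jet a \emph{constraint jet} if $\Hp$, $\Hh_i$ and all their derivatives vanish there. The metric part of such a jet is arbitrary. Suppose that $\K$ is a smooth Abelian local combination which vanishes at all the constraint jets in $V$. Differentiating this condition with respect to the metric shows that $S=0$ on solutions of the constraints.

No constraint jet can lie in $V_1$. If one did, (\ref{form}) would hold near it with $K_h\neq0$, and we would have $K(cR,0)=0$ for all $R$ in an interval. This requires $c=0$. But then (\ref{PDE}) at $h=f=0$ gives $K_h=0$, a contradiction. Hence $A=0$ on solutions of the constraints as well, and (\ref{var}) leaves only the shift $v$. The degeneracy that Brown and Kuchař noticed for $G$ is therefore unavoidable.

\medskip\noindent
\emph{A smooth local combination that vanishes on the constraint surface, and generates a true Lie algebra with the momentum constraints, generates at most spatial diffeomorphisms on that surface.}
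\medskip

One may still ask which combinations at least define the correct constraint surface. For $\K=0=\Hh_i$ to be equivalent to $\Hp=0=\Hh_i$ near a constraint jet, two conditions are needed there:
\begin{itemize}
\item[(i)] $\K$ vanishes at the constraint jets;
\item[(ii)] $\K$ does not vanish identically when the jet of $\Hh_i$ is set to zero.
\end{itemize}
Let $\K$ be Abelian, real analytic near the given jet, and subject to (i) and (ii). It must then depend on $\Hp$ somewhere nearby. By analytic continuation, (\ref{form}) and (\ref{PDE}) hold in a neighbourhood of the given jet, with $K$ analytic. If $c\neq0$, condition (i) makes $K(\,\cdot\,,0)$ vanish on an interval, and hence identically, against (ii). So $c=0$, and we must find the convergent series
\[
K=\sum_{j\geq0}K_j(h)f^j,\qquad K_0=h^\ell+O(h^{\ell+1}),\quad \ell\geq1,
\]
that solve (\ref{MPDE}). We have removed a constant factor from $K$.

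At $f=0$ the equation reads $2\omega K_0K_1=-K_0'^{\,2}$, so $\omega\neq0$. The coefficient of $f^j$ expresses $\omega K_0K_{j+1}$ as a combination of the products $K_aK_b$ with $a+b=j+1$ and $a,b\geq1$, and the products $K_a'K_b'$ with $a+b=j$. By induction, $K_j=O(h^{\ell-2j})$. If $h$ is given degree one and $f$ degree two, the part of $K$ of lowest degree is therefore $h^\ell F(y)$, where $y=f/h^2$ and $F$ is a polynomial with $F(0)=1$. This part solves (\ref{MPDE}) by itself, so that
\begin{equation}
\frac\omega2\,FF'=yF'^{\,2}-\frac14\bigl(\ell F-2yF'\bigr)^2 .\label{ODE}
\end{equation}

Divide (\ref{ODE}) by $F^2$. At a complex root $y_0$ of $F$ the left side has at most a simple pole. The right side has a double pole unless $y_0-y_0^2=0$. As $F(0)=1$, the only possible root is $y_0=1$, and $F=(1-y)^m$ for an integer $m\geq0$. Equation (\ref{ODE}) becomes
\[
-\frac{\omega m}{2}(1-y)=m^2y-\frac14\bigl(\ell+(2m-\ell)y\bigr)^2 .
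\]
The coefficient of $y^2$ gives $\ell=2m$, so $m\geq1$, and the constant term gives $\omega=2m$. The lowest part of $K$ is thus $(h^2-f)^m$.

There are no higher terms. Suppose that the next non--zero homogeneous part of $K$ has degree $2m+d$, with $d\geq1$, and write it as $(h^2-f)^m\,h^d\,\psi(y)$. It solves the linearisation of (\ref{MPDE}) about $(h^2-f)^m$, which is
\[
\left[(h^2+f)\frac{\partial}{\partial f}+h\frac{\partial}{\partial h}\right]\bigl(h^d\psi\bigr)=0,
\qquad\text{that is,}\qquad (1-y)\psi'=-d\,\psi .
\]
Hence $\psi=C(1-y)^d$, and the part in question equals $C(h^2-f)^{m+d}h^{-d}$. This is a polynomial only if $C=0$, a contradiction. So $K=(h^2-f)^m$ and $\K=G^m$, which indeed satisfies (i) and (ii).

\medskip\noindent
\emph{Let a local combination be real analytic near a constraint jet, generate a true Lie algebra with the momentum constraints, and define together with them the constraint surface of vacuum gravity there. Then its weight is a positive even integer $\omega$, and near that jet it is a constant multiple of $G^{\omega/2}$.}
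\medskip

The square roots in $\sqrt G$ and in the Kuchař--Romano scalar are therefore instances of a general rule. Among all the replacements for $\Hp$ in this class, only the powers of $G$ are analytic on the constraint surface.

\section{Conclusions}

We have classified the combinations of the gravitational constraints that depend on $\Hp$ and generate a true Lie algebra with $\Hh_i$, without assuming that they are ultralocal or that they commute. Both properties turned out to be consequences, apart from a constant shift of the coefficient of the curvature in $\Hp$. The dependence on the metric was fixed by the freedom left in the momenta at given values of the constraints. All other derivatives were removed by counting orders in the contact frame defined by $\Hh_i$.

The classification answers, for analytic combinations, the question of equivalence with the hamiltonian constraint raised in \cite{M}. Only the powers of the Brown--Kuchař scalar qualify, and weight two is distinguished as the lowest weight at which such a replacement exists. For smooth combinations it shows that the loss of time evolution on the constraint surface cannot be cured by adding derivatives or curvature.

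We have not considered scalars that depend on the momenta otherwise than through the constraints, nor nonlocal ones, nor changes of the momentum constraints themselves. Any smooth Lie algebra formulation of vacuum gravity that retains time evolution must make use of at least one of these possibilities.

\end{document}
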